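# Jumps are commutators: a short proof of ergodicity for ramified abelian covers of translation surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ralston and Troubetzkoy proved that the jump of a cut cocycle at an "essential point" is an essential value. They deduced that generic abelian extensions of a square-tiled surface with a one-cylinder direction are ergodic in almost every direction. We derive their theorem from one identity, obtained by going around a thin rectangle. No rigidity, almost invariant sets or essential-value criterion is needed. A count of Farey fractions replaces their use of Diophantine approximation in Fuchsian groups, and shows that the cuts need not be generic.

## 1. Setting and results

Let $M$ be a compact connected translation surface with area measure $\mu$. A point is *regular* if its cone angle is $2\pi$, and *singular* otherwise. A *system of cuts* is a finite family of straight segments $\gamma_i$, with no singular point in their interiors, carrying labels $g_i$ in a locally compact metrizable abelian group $G$. Let $\Sigma$ be a finite set containing the singular points and the endpoints of the cuts.

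Let $\varphi_t$ be the straight-line flow with velocity $(\alpha,1)$, not parallel to any cut. Let $S_t(x)$ be the sum of the labels met by the orbit of $x$ during $[0,t)$. The number of crossings per unit time is bounded. The extension
$$\tilde\varphi_t(x,g)=(\varphi_t x,\ g+S_t(x))$$
preserves the product of $\mu$ and Haar measure.

An element $g\in G$ is an *essential value* if, for every neighbourhood $U$ of $g$ and every $A\subset M$ of positive measure, there are arbitrarily large $t$ with
$$\mu\{x\in A:\ \varphi_tx\in A,\ S_t(x)\in U\}>0.$$

For $w\in\mathbb R^2$ put $\ell(w)=w_1-\alpha w_2$. Orient each cut $\gamma_i$ so that the value $\ell_i$ of $\ell$ on its vector is positive. The *jump* at $a\in\Sigma$ is
$$\sigma(a)=\sum_{\gamma_i\text{ starts at }a}g_i\ -\sum_{\gamma_i\text{ ends at }a}g_i .$$

We may replace $G$ by an open compactly generated subgroup containing the labels. This is all of $G$ when the labels generate a dense subgroup. Then $G\cong\mathbb R^j\times\mathbb Z^{j'}\times(\text{compact})$ by [HR, Theorem 9.8]. "Bounded" will mean relatively compact. Thus a subset of $G$ is bounded exactly when every continuous homomorphism $\chi:G\to\mathbb R$ is bounded on it.

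The cuts are *balanced* in the given direction if $\sum_i\ell_i\chi(g_i)=0$ for every such $\chi$. This is the zero-mean hypothesis of [RT]. By the ergodic theorem it is necessary for recurrence when $\varphi$ is ergodic. Pairs of parallel cuts of equal length with opposite labels are balanced in every direction.

### The theorems

The main theorem of Ralston and Troubetzkoy concerns a regular point $a\in\Sigma$ that is *essential with respect to a good sequence of periodic approximations* [RT, Definitions 2.3, 3.1, 3.5]. Rotate $M$ so that $\alpha=0$. Their definition provides $\varepsilon>0$ and open flat cylinders $Z_n\ni a$, of circumference $h_n\to\infty$ and at angle $\vartheta_n$ to the flow, such that:

* **(E1)** $h_n\tan\vartheta_n=o(\text{width of }Z_n)$;
* **(E2)** the $\varepsilon/h_n$-neighbourhood $C_n$ of the orbit segment of $a$ of length $h_n\sec\vartheta_n$ lies in $Z_n$ and meets $\Sigma$ only in $a$;
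* **(E3)** $\bigcup_n S_{h_n}(C_n)$ is bounded.

**Theorem A** ([RT, Theorem 3.7 and Corollary 3.8]). *Suppose that $\varphi$ is ergodic and that there is an essential point. Then $\tilde\varphi$ is conservative, and the closed subgroup generated by the jumps at essential points consists of essential values. If this subgroup is $G$, then $\tilde\varphi$ is ergodic.*

In [RT, Theorem 3.7] the ergodicity of $\varphi$ is implicit. It enters through their Lemma 2.2.

A *one-cylinder direction* is the direction of an open flat cylinder of full area. The headline result of [RT] is the following theorem for almost every choice of cuts. We prove it for every choice.

**Theorem B.** *Let $M$ be square-tiled with a one-cylinder direction, and let $\Sigma$ be any finite set containing the singular points. For almost every direction, the following holds for every $G$ and every system of cuts with endpoints in $\Sigma$ that is balanced in that direction.*

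*The flow $\tilde\varphi$ is conservative, and every jump at a regular point is an essential value. If these jumps generate a dense subgroup of $G$, then $\tilde\varphi$ is ergodic.*

In the random constructions of [RT, §3], the endpoints and subdivision points of the segments are almost surely regular and distinct. The labels along a subdivided segment are then partial sums of its jumps, so the jumps generate the same group as the labels. Hence Theorem B contains the generic result. It also contains the theorem on natural staircases [RT, Corollary 4.4], whose hypothesis makes each basis vector of $\mathbb Z^d$, up to sign, a jump at a regular point.

Some hypothesis on the jumps is needed: Frączek and Ulcigrai [FU] found unramified covers that are non-ergodic in almost every direction.

### Previous proofs and what is new

The proof in [RT] builds two sequences of almost invariant sets on which the flow almost returns to the identity. It applies a criterion of Conze and Frączek [CF] to each, subtracts the two essential values obtained, and invokes Schmidt's ergodicity criterion [S]. The directions come from Patterson's theorem [P], and the cuts from a genericity argument. Staircases require a second construction and a second kind of approximation. The sequel [RT2] uses the same method. Related results are due to Conze and Piękniewska [CP] for rotations, and to Hubert and Weiss [HW] for $\mathbb Z$-covers with strips.

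Comparing the two sides of a discontinuity is an old idea, which [RT] trace to Schmidt. Chaika and Robertson [CR], following Ratner, and Argentieri, Berk and Trujillo [ABT] use it without rigidity times, for typical real step functions over interval exchanges. They have no Koksma inequality available, and work with generic points of induced maps or with fibre measures. Their theorems do not contain A or B.

Two things are new here.

1. **Identity (2) below replaces the essential-value machinery.** Integrating it once shows that every invariant function has the jump as a period, and ergodicity follows at once.
2. **One elementary count (Lemma 2) selects the directions.** It replaces Patterson's theorem and the genericity argument, and it treats generic covers and staircases together. To my knowledge, Theorem B for arbitrary cuts is new.

We keep the Koksma-type estimate of [RT, Proposition 3.6] and reprove it in a few lines. Apart from textbook facts, we quote only the theorem that $\varphi$ is ergodic in almost every direction [KMS], which [RT] also use.

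## 2. The rectangle argument

Let $\psi_s$ be the horizontal unit-speed flow, and let $a\in\Sigma$ be regular. Let $\Phi(s,t)$ be the endpoint of the straight segment from $a$ with vector $s(1,0)+t(\alpha,1)$. Call the box
$$B(r,T)=(-r,r)\times(-T,T)$$
*clean* if, for all $(s,t)$ in it, this segment does not meet $\Sigma$ after leaving $a$.

On a clean box, $\Phi$ locally preserves area and carries the coordinate flows to $\psi$ and $\varphi$. It is injective on each open quadrant. Indeed, suppose $\Phi(z)=\Phi(z')$ with $z,z'$ in one quadrant. Then $z'-z$ lies in the box, and moving both points by $-z$ gives $\Phi(z'-z)=a$. Hence $z=z'$.

Consider the following condition on $a$.

> **(∗)** There are clean boxes $B(r_n,T_n)$ with $r_n\to0$, and measurable sets $E_n\subset M$, each inside the image of one of the two quadrants $t<0$, such that $\inf_n\mu(E_n)>0$ and all the sets $S_{T_n}(E_n)$ lie in one compact set $K$.

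**Proposition 1.** *Suppose that $\varphi$ is ergodic and some point satisfies (∗). Let $H$ be the closed subgroup generated by the jumps at all such points.*

1. *Every bounded $\tilde\varphi$-invariant function is invariant under translation by $H$. In particular, $\tilde\varphi$ is ergodic if $H=G$.*
2. *The flow $\tilde\varphi$ is conservative, and $H$ consists of essential values.*

*Proof of 1.* Let $a$ satisfy (∗), and put $\sigma=\sigma(a)$. After passing to a subsequence, all the $E_n$ come from the same side. We take it to be $s<0$; for the other side, replace $r_n$ by $-r_n$ and $\sigma$ by $-\sigma$. Write $r=r_n$ and $T=T_n$.

For $x=\Phi(s,t)\in E_n$, the rectangle $[s,s+r]\times[t,t+T]$ lies in the box and has the origin in its interior. Remove from $E_n$ those $x$ for which a horizontal side of this rectangle meets a cut. Since $\varphi_T$ preserves area, this removes measure $O(r)$. So there is $c>0$ with $\mu(E_n)\ge c$ for all large $n$.

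Each piece of a cut in the rectangle now crosses both long sides, with two exceptions. A piece starting at the origin crosses only the right side, and a piece ending there crosses only the left side. Therefore, for $x\in E_n$,
$$\varphi_T\psi_rx=\psi_r\varphi_Tx,\qquad S_T(\psi_rx)=S_T(x)+\sigma. \tag{1}$$

Let $F$ be bounded and invariant. Put
$$F^\sigma(x,g)=F(x,g+\sigma),\qquad \Delta_rF(x,g)=F(\psi_rx,g)-F(x,g).$$
Invariance and (1) give $F(\psi_rx,g)=F^\sigma(\psi_r\varphi_Tx,\ g+S_T(x))$. Since $F^\sigma$ is also invariant, this says
$$F^\sigma-F=\Delta_rF-(\Delta_rF^\sigma)\circ\tilde\varphi_T\qquad\text{a.e. on }E_n\times G. \tag{2}$$

For compact $L\subset G$, let $u_L(x)=\int_L|F^\sigma-F|(x,g)\,dg$. The measure-preserving map $\tilde\varphi_T$ sends $E_n\times L$ into $M\times(L+K)$. Hence
$$\int_{E_n}u_L\,d\mu\ \le\ \|\Delta_{r_n}F\|_{L^1(M\times L)}+\|\Delta_{r_n}F^\sigma\|_{L^1(M\times(L+K))}.$$
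The right side tends to $0$, by continuity of translation in $L^1$. As $\mu(E_n)\ge c$, Markov's inequality gives $\mu\{u_L\le\eta\}\ge c$ for every $\eta>0$. So $\mu\{u_L=0\}\ge c$.

Let $L$ increase to $G$. The set of $x$ for which $F^\sigma(x,\cdot)=F(x,\cdot)$ a.e. then has measure at least $c$. It is $\varphi$-invariant, so it has full measure. Thus $F^\sigma=F$.

The translations fixing $F$ form a closed subgroup, which therefore contains $H$. If $H=G$, then $F$ is a $\varphi$-invariant function of $x$ alone, and so is constant.

*Proof of 2.* This part is standard and is not needed for ergodicity. We have $T_n\to\infty$, because $r_nT_n\ge c$. So $S_t(x)\not\to\infty$ on $\limsup E_n$, a set of positive measure. This property is $\varphi$-invariant and hence holds almost everywhere. It also holds along integer times, since the number of crossings per unit time is bounded.

Take a continuous integrable $\rho>0$ on $G$. Then $\sum_{j\ge0}\rho(g+S_j(x))=\infty$ almost everywhere. The integral of this sum over a wandering set of $\tilde\varphi_1$ is at most $\mu(M)\int\rho$. So wandering sets are null, which is conservativity.

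Now let $g\in H$, $\mu(A)>0$ and $t_0>0$, and let $V$ be a small open neighbourhood of $0$. Put
$$Y=\bigcup_{t\in\mathbb Q,\ t>t_0}\tilde\varphi_t(A\times V).$$
The set $Y\setminus\tilde\varphi_1Y$ is wandering, so $Y$ agrees almost everywhere with the union over all rational $t$. Thus $Y$ contains $A\times V$ and is invariant under rational times, hence by continuity under all times. By part 1, $Y$ contains $A\times(V+g)$ up to a null set. So for some $t>t_0$, a positive measure of points $x\in A$ satisfy $\varphi_tx\in A$ and $S_t(x)\in g+V-V$. ∎

## 3. Proof of Theorem A

We check that an essential point $a$ satisfies (∗). Put $\delta_n=h_n\tan\vartheta_n$. The width of $Z_n$ is at most $\mu(M)/h_n$, so (E1) gives $\delta_n=o(1/h_n)$.

The orbit segment in (E2) goes once around $Z_n$, and passes within $\delta_n$ of every point of the closed geodesic through $a$. So for large $n$, the set $C_n$ contains the annulus of points within $\varepsilon/(2h_n)$ of that geodesic.

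Take $r_n=\varepsilon/(4h_n)$ and $T_n=h_n\cos\vartheta_n$. A segment from $a$ with vector in $B(r_n,T_n)$ stays within $r_n+\delta_n$ of the geodesic, hence in the annulus. It could meet $\Sigma$ only by returning to $a$ after a full turn, which requires $|t|\ge T_n$. So the box is clean and its image lies in $C_n$.

Let $E_n$ be the image of a whole lower quadrant. Its measure is $r_nT_n\to\varepsilon/4$. Since $h_n-T_n\to0$, (E3) shows that $\bigcup_nS_{T_n}(E_n)$ is bounded. Proposition 1 applies. ∎

## 4. Proof of Theorem B

Let $M$ be tiled by $N$ unit squares, with projection $\mathrm{pr}:M\to\mathbb R^2/\mathbb Z^2$. Enlarging $\Sigma$ if necessary, assume it contains a regular point. Let $\Lambda\subset\mathbb R^2$ be the preimage of $\mathrm{pr}(\Sigma)-\mathrm{pr}(\Sigma)$. It is a union of finitely many cosets of $\mathbb Z^2$, say $m$ of them, and it contains the vector of every segment joining two points of $\Sigma$.

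Call a reduced fraction $p/q$ a *one-cylinder fraction* if $(p,q)$ is a one-cylinder direction.

### Choosing the directions

**Lemma 2.** *There is $\varepsilon\in(0,\frac14)$ such that, for almost every $\alpha$, there are one-cylinder fractions $p/q$ with $q$ arbitrarily large and*

* *(i) $|\alpha-p/q|\le 1/(4Nq^2)$;*
* *(ii) $|w_1-\alpha w_2|\ge\varepsilon/q$ for all nonzero $w\in\Lambda$ with $|w_2|\le Nq$.*

*Proof.* The group $SL_2(\mathbb Z)$ permutes the finitely many surfaces tiled by $N$ squares. Some surface $M_0$ in the orbit of $M$ has $(1,1)$ as a one-cylinder direction. The generators $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ act on the orbit with finite order, so every surface in it is reached from $M_0$ without using their inverses. Hence each has a one-cylinder direction $(i,j)$ with coprime $i,j\ge1$ and $i+j\le k$, where $k$ depends only on $M$.

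Let $p''/q''<p'/q'$ be consecutive among the reduced fractions with denominator at most $n$. Then $Q=\left(\begin{smallmatrix}p'&p''\\q'&q''\end{smallmatrix}\right)\in SL_2(\mathbb Z)$ and $q'+q''>n$. Applying the previous paragraph to $Q^{-1}M$ gives a one-cylinder fraction of $M$ strictly between the two:
$$\frac pq=\frac{ip'+jp''}{iq'+jq''},\qquad n<q\le kn .$$

Let $X_n$ be the union of the intervals of radius $1/(4Nk^2n^2)$ around these fractions. The intervals are disjoint, because their centres are at least $(kn)^{-2}$ apart. A bounded interval $J$ contains $(3/\pi^2+o(1))|J|n^2$ reduced fractions with denominator at most $n$. Therefore
$$|X_n\cap J|\ge 2c|J|-o(1),\qquad c=\frac{3}{4\pi^2Nk^2}.$$

Let $Y_n$ be the set of $\alpha$ such that $|w_1-\alpha w_2|<\varepsilon/n$ for some nonzero $w\in\Lambda$ with $|w_2|\le Nkn$. We estimate it by a union bound, in the spirit of Boshernitzan [B]. The relevant $w$ lie in at most $m(2Nkn+1)$ rows $w+\mathbb Z\times\{0\}$. For large $n$, rows with $w_2=0$ contribute nothing. Any other row contributes a set of period $1/|w_2|$ and density $2\varepsilon/n$, whose measure in $J$ is at most $(2\varepsilon/n)(|J|+1/|w_2|)$. Summing over the rows gives
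$$|Y_n\cap J|\le 4mNk\,\varepsilon\,|J|+O\!\left(\frac{\log n}{n}\right).$$

Take $\varepsilon=c/(4mNk)$. Then $\Theta=\limsup\,(X_n\setminus Y_n)$ satisfies $|\Theta\cap J|\ge c|J|$ for every $J$. By the Lebesgue density theorem, $\Theta$ has full measure. Finally, each $\alpha\in X_n\setminus Y_n$ satisfies (i) and (ii), since $n<q\le kn$. ∎

### From closed orbits to the flow

Consider an open cylinder $Z$ made of closed orbits with velocity $(\beta,1)$ and period $h$. Let $W$ be its horizontal width, so that its area is $hW$. In time $h$ the flow $\varphi$ drifts across $Z$ by $\delta=h|\alpha-\beta|$. The next lemma allows $a$ to lie on the boundary of $Z$, as happens for staircases.

**Lemma 3.** *A regular point $a\in\Sigma$ satisfies (∗) if there are $\varepsilon>0$ and a sequence of cylinders $Z$ with $h\to\infty$ such that*

* *(a) $hW\ge4\varepsilon$, and $a$ lies in $\overline Z$ at horizontal distance $y_0$ from one side, where $y_0+\delta\le\frac34W$;*
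* *(b) the box $B(\varepsilon/h,h)$ is clean;*
* *(c) the sums of labels along the closed orbits of these cylinders form a bounded set.*

*Proof.* By symmetry, assume that $y_0$ is measured from the left side. Put $r=\varepsilon/h\le W/4$ and $\kappa=\varepsilon/(2\mu(M))<1$. Since $\delta\le W\le\mu(M)/h$, we have $\kappa\delta\le r/2$. Let $E$ be the set of points $\Phi(s,t)$ with
$$r/2<s<r,\qquad t\in\begin{cases}(-\kappa h,\ 0)&\text{if }\alpha\ge\beta,\\ (-h,\ -h+\kappa h)&\text{if }\alpha<\beta.\end{cases}$$
Then $\mu(E)=\kappa\varepsilon/2$. For such $(s,t)$ and $\tau\in[t,t+h]$ we have $-\kappa\delta\le(\alpha-\beta)\tau\le\delta$, and so
$$0<y_0+s+(\alpha-\beta)\tau<W .$$
The middle term is the horizontal position of $\Phi(s,\tau)$ in $Z$. Hence the orbit of each $x\in E$ stays in $Z$ during $[0,h]$.

This orbit segment, the closed orbit through $x$, and a horizontal segment of length $\delta$ at $x$ bound a triangle in $Z$. The triangle is embedded, except that two vertices coincide. Discard those $x$ for which its horizontal side meets a cut; they have measure $O(\delta)\to0$.

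Each piece of a cut in the triangle now joins the two long sides, unless it contains one of the finitely many endpoints of cuts. So $S_h(x)$ differs from the sum along the closed orbit by an element of a fixed finite set. By (b) and (c), condition (∗) holds with $T=h$. ∎

### Conclusion

Fix $\alpha$ as in Lemma 2 such that $\varphi$ is ergodic and is not parallel to any nonzero vector of $\Lambda$. By [KMS], these $\alpha$ form a set of full measure, which depends only on $M$ and $\Sigma$. Let $a\in\Sigma$ be regular. We check the hypotheses of Lemma 3 for the full-area cylinders $Z$ with $\beta=p/q$ given by Lemma 2.

**(a)** A closed orbit in $Z$ covers a closed orbit of period $q$ on the torus at most $N$ times. So $q\le h\le Nq$ and $W=N/h\ge1/q$. By (i), $\delta\le1/(4q)\le W/4$. Also $hW=N\ge4\varepsilon$, and $y_0\le W/2$ for the nearer side.

**(b)** A segment from $a$ to a point of $\Sigma$ has a nonzero vector $w\in\Lambda$, with box coordinates $(s,t)=(w_1-\alpha w_2,\ w_2)$. By (ii), this point lies outside $B(\varepsilon/q,Nq)$, which contains $B(\varepsilon/h,h)$.

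**(c)** Since $Z$ has full area, the horizontal position in $Z$ extends to a continuous map $y:M\to\mathbb R/W\mathbb Z$. Each closed orbit in $Z$ is an entire level set of $y$. Along a cut $\gamma_i$ with vector $w$, the function $y$ changes linearly, by the total amount
$$w_1-\beta w_2=\ell_i+O(\delta/h)=\ell_i+O(W).$$
So each closed orbit crosses $\gamma_i$ a number of times $n_i=\ell_i/W+O(1)$. As the cuts are balanced,
$$\chi\Big(\sum_i n_ig_i\Big)=\frac1W\sum_i\ell_i\chi(g_i)+O(1)=O(1)$$
for every continuous homomorphism $\chi:G\to\mathbb R$. The sums are therefore bounded.

Thus every regular point of $\Sigma$ satisfies (∗), and Proposition 1 proves Theorem B. ∎

## 5. Two further statements of [RT]

**Veech surfaces.** The generic result is also indicated in [RT] for Veech surfaces with a one-cylinder direction. The Veech group supplies a second such direction. The two maps $y$ above then define a branched cover of a flat torus that sends all singular points to one point. So the surface is a linear image of a square-tiled one, and Theorem B applies.

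**Staircases with several cylinders.** In [RT, Theorem 4.3], $\Sigma$ consists of corners of squares, and the regular corner $a$ lies on the boundary of cylinders of horizontal width $W=1/q$. Condition (c) is assumed. Their "fairly good" approximation gives $c'/q\le\delta\le3/(4q)$ for large $q$, with $c'>0$ fixed. So (a) holds with $y_0=0$.

Let $w\in\mathbb Z^2$ be nonzero with $|w_2|\le h$. If $w$ is a multiple of $(p,q)$, then $|\ell(w)|\ge\delta/N$. Otherwise $|\ell(w)|\ge1/q-\delta$. So (b) holds for small $\varepsilon$. For ergodic $\varphi$, Lemma 3 and Proposition 1 give their conclusion: the staircase is recurrent, and the signed sum of labels $\sigma(a)$ is an essential value.
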